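\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\osc}{\operatorname{osc}}

\title{Two-Dimensional Forced Wetting Fronts Roughen\\ as Elastic Lines at Depinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlocal equation for a wetting front driven at mean velocity $v$ through a 2D disordered medium, keeping the full dependence of the quenched noise on the front position. Simulations give a roughness exponent close to that of an elastic line at depinning, although liquid conservation destroys the no-passing rule on which depinning theory rests. For a class of short-range sawtooth disorder we prove that the front is trapped between two nearby metastable states of the quenched Edwards--Wilkinson line. In a system of size $L$, its height differences agree in law with those of the line up to errors of order $\xi_\times\ln^8L$, where $\xi_\times\sim v^{-1/2}$. This holds up to sizes that are stretched-exponential in $\xi_\times$. Taking as input the known superroughness of the line, $\zeta\simeq5/4$, we obtain $\chi=\zeta$ and a saturation time $\xi_\times^{2+\zeta}$ for $\xi_\times\ll L\ll\xi_\times^{\zeta}$. The exponent that collapses the width data is then $\zeta/(2+\zeta)\simeq5/13$, in place of the proposed value $\chi/3$.
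\end{abstract}

\section{Introduction}

A driven interface in a random medium is usually assigned to a universality class by comparing exponents. For a liquid invading a porous medium this has been inconclusive. The liquid must flow to the places where the front advances, so the dynamics is nonlocal, and it is not clear whether any local theory should apply \cite{dube,alava}.

The standard description of slow forced wetting is an interface equation with mobility $|k|$ and quenched capillary noise \cite{dube,hm,paune,laurila}. Laurila \emph{et al.} \cite{laurila} derived it from a phase field model at constant flux and identified the cutoff length $\xi_\times\sim v^{-1/2}$. They measured $\chi=1.35\pm0.05$ and $\beta=0.50\pm0.02$ in the phase field model, and $\chi=1.27\pm0.05$ and $\beta=0.37\pm0.04$ in the interface equation. Paun\'e and Casademunt \cite{paune} found $\chi=1.2\pm0.05$. These roughness exponents are close to the value $\zeta=1.250\pm0.005$ \cite{ferrero} of the quenched Edwards--Wilkinson (QEW) line at depinning. The review \cite{alava} records the agreement as a numerical observation and proposes $\beta=\chi/3$. Later scaling theories of avalanches take the roughness from simulations \cite{rost}, or drop the height dependence of the noise and obtain $\chi=3/2$ for $\xi_\times\gtrsim L$ \cite{pradas}.

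The obstacle to a derivation is that depinning theory relies on Middleton's no-passing rule \cite{middleton}. At fixed flux, an advancing part of the front pulls the rest backwards, and the rule fails. Quasistatic models of \emph{pressure}-driven imbibition are local elastic lines \cite{holtzman}, but the effect of controlling the volume instead is described as an open question in the recent study \cite{chubynsky}. We know of no earlier derivation of the exponents of the flux-driven equation with height-dependent noise.

Here we give one for a class of strong short-range disorder. We show that the \emph{pressure} obeys a maximum principle, even in the presence of surface tension. From it we prove that the front stays between two QEW states (Theorem~\ref{t1}) and has the same local statistics (Theorem~\ref{t2}). These two results are unconditional. Theorem~\ref{t3} combines them with the scaling of the QEW line to give the roughness exponent and the saturation time. Treating jumps between stable branches as point sinks in a diffusion problem follows Helmers and Herrmann \cite{helmers}, who studied a lattice without disorder or surface tension. We also use the statistical tilt symmetry of depinning theory \cite{narayan}.

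Section~\ref{model} defines the two models and states the comparison between them. Section~\ref{rough} treats spatial and temporal roughness, and Section~\ref{concl} summarizes the results and their limits. Appendices A and B contain the proof of the comparison.

\section{Model for Wetting}\label{model}

\subsection{Interface equation and disorder}

Far from the reservoir, the equation of Ref.~\cite{laurila} is $\partial_th_k=|k|(-vh_k-\sigma k^2h_k+\eta_k)$, with the noise evaluated at the actual position of the front. We place it on a ring of $L$ columns. Let $\nabla^2$ be the lattice Laplacian and $\Lambda=(-\nabla^2)^{1/2}$ the lattice form of $|k|$. The height $H$ obeys
\begin{equation}\label{eom}
\partial_tH=v-\Lambda\,p[H],\qquad p_x[H]=(v-\sigma\nabla^2)H_x-\eta_x(H_x).
\end{equation}
We call $p$ the pressure. An overbar is a spatial average, brackets are a disorder average, and $h=H-\overline H$. We write $\xi=\sqrt{\sigma/v}=\xi_\times/2\pi$.

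The columns are independent and identically distributed. Each is cut into cells by a stationary renewal process whose spacings have a density on $[1/2,1]$. A cell contains its top but not its bottom. At height $\ell$ above the bottom $b$ of a cell,
\begin{equation}\label{dis}
-\eta_x(b+\ell)=\alpha+\psi(\ell),\qquad \psi\in C^1(0,1],\quad \psi'\ge4\sigma,\quad\psi(0^+)=-\infty .
\end{equation}
The offsets $\alpha$ of the cells are independent and identically distributed, with $|\alpha|\le M$. Thus each cell is a pore that sucks the front in strongly and resists it increasingly up to the next throat. An example is $\psi=4\sigma\ln\ell+{\rm const}$, for which $\eta$ has finite moments and short-range correlations.

Throughout, $v$ is small and $L\ge\xi$. The positive constants $c,C$ depend only on $\sigma$, $\psi$ and $M$.

The front starts at a uniform pressure $P_0$ in the cells that contain height zero, so $|H_x(0)|<1$. A column that reaches the top of its cell enters the next one, and we call this a \emph{crossing}. Appendix A shows that this defines a unique solution. Columns recede within their cells but never return to a lower cell. Hence, for $s\le t$,
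\begin{equation}\label{basic}
H_x(t)>-1,\qquad H_x(t)\ge H_x(s)-1,\qquad|\overline H(t)-vt|<1 .
\end{equation}

\subsection{The depinning line}

The QEW line in the same disorder, held by a parabolic well of curvature $v$, obeys the local equation $\partial_tU=\lambda-p[U]$. Call $Y$ a \emph{barrier at pressure} $\lambda$ if $p[Y]\ge\lambda$.

The minimum of two barriers is a barrier. The set of barriers is closed, because $-\eta$ is upper semicontinuous. Every barrier lies above $(\lambda-C)/v$, and the cell tops near height $(\lambda+C)/v$ form one. So there is a lowest barrier. It is static, since a column with $p_x>\lambda$ could be lowered. This is the Middleton state, which the line occupies under quasistatic forward driving \cite{middleton,rosso}.

We denote by $U(r)$ the lowest barrier at pressure $vr+f$. By vertical stationarity, the constant $f$ can be chosen so that $\langle U_x(r)\rangle=r$ for all $r$. Then $U(r)$ increases with $r$, and the law of $u(r)=U(r)-r$ does not depend on $r$. Also $|f|\le C$ and $|u|\le C/v$.

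Put $\rho=\lceil\xi\ln^2L\rceil$ and suppose $2\rho<L$. In the box $|y-x|\le\rho$, take the lowest configuration that has height $r\pm L^3$ at both ends and is a barrier at pressure $vr+f$ in between. Let $U^\pm_x(r)$ be its height at $x$. It depends only on the columns in the box.

\begin{lemma}\label{loc}
$U^-_x\le U_x\le U_x^+$, and $\langle U_x^+-U_x^-\rangle\le CL^3e^{-c\ln^2L}$.
\end{lemma}
\begin{proof}
Lowering the end values preserves a barrier, so $U^-_x\le U_x$. Replacing $U$ inside the box by its minimum with the upper box barrier gives a barrier on the ring, so $U_x\le U^+_x$.

Let $g_y=2L^3\cosh[k_0(y-x)]/\cosh(k_0\rho)$, where $2\sigma(\cosh k_0-1)=v$. Then $(v-\sigma\nabla^2)g=0$ inside the box. Shift the disorder in each column $y$ upwards by $g_y$. This preserves its law and maps the lower box problem onto the upper one. Therefore $\langle U^+_x-U^-_x\rangle=g_x$, and $k_0\ge c/\xi$ gives the bound.
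\end{proof}

\subsection{Comparison of the front with the line}

Let $P_x(t)=\max_{s\le t}p_x[H(s)]$ be the highest pressure that column $x$ has felt. It confines the front from above.

\begin{lemma}\label{nopass}
Let $Y\ge H(0)$ be a barrier on the ring, or inside a box, at a pressure that exceeds $P_x(t)$ there. For a box, suppose also that $Y\ge H(s)$ at both ends for all $s\le t$. Then $H(t)\le Y$.
\end{lemma}
\begin{proof}
At a first contact $H_x(s)=Y_x$, the neighbors satisfy $H_{x\pm1}(s)\le Y_{x\pm1}$. Then $p_x[H(s)]\ge p_x[Y]>P_x(t)$, which is impossible.
\end{proof}

The difficult direction is the opposite one. At a given instant the front may be far from equilibrium, and the pressure is unbounded below. Nevertheless, it has already passed a barrier at almost the highest pressure.

\begin{theorem}\label{t1}
There is a constant $C_1$ with the following property. Let $C_1\le R\le L$ and $A\ge1$, and suppose that
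\[
\delta=C_1AvR\ln L\le1 .
\]
Fix any realization of the disorder and any time $t$. For every site $o$ outside a set of density at most $1/(2A)$, there are a number $\lambda$ and a configuration $Y$ such that $|\lambda-v^2t|\le CvL^2$ and
\begin{equation}\label{sand}
P_x(t)\le\lambda,\qquad p_x[Y]\ge\lambda-\delta,\qquad vt-CL^2\le Y_x\le H_x(t)+1
\end{equation}
for all $|x-o|\le R$. Moreover, $|H_x(t)-vt|\le CL^2$ for all $x$.
\end{theorem}

The proof is in the Appendices. A pressure difference $\delta$ moves the line by $\delta/v$ on average. The theorem thus locates the front within a window of size $R$ to an accuracy of about $R\ln L$. For $R$ slightly larger than $\xi$, this is small compared with the width of a superrough line.

\section{Analysis of the roughness}\label{rough}

\subsection{Spatial roughness}

Fix offsets $|x_1|,\dots,|x_j|\le\rho$, a height scale $S\ge1$, and a function $F:\mathbb R^j\to[-1,1]$ that is 1-Lipschitz in each argument. For a configuration $X$, put
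\[
F_x[X]=F\Big(\frac{X_{x+x_1}-X_x}{S},\dots,\frac{X_{x+x_j}-X_x}{S}\Big).
\]

\begin{theorem}\label{t2}
If $\xi\ln^7\xi\le L\le\exp(\xi^{1/9})$ and $t\ge L^5$, then
\begin{equation}\label{law}
\big|\langle F_0[h(t)]\rangle-\langle F_0[u]\rangle\big|\le C_j\Big(\frac1{\ln L}+\frac{\xi\ln^8L}{S}\Big).
\end{equation}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{t1} with $R=\lceil\xi\ln^6L\rceil$ and $A=\ln L$. Then $\delta\le1$, and $d=\delta/v+2\le C\xi\ln^8L$. For a non-exceptional site $o$, choose an integer $r$ with $|vr+f-\lambda|\le v$. It satisfies $|r-vt|\le CL^2$. We claim that
\begin{equation}\label{locsand}
U_x^-(r-d)-1\le H_x(t)\le U_x^+(r+d)\qquad(|x-o|\le R-\rho).
\end{equation}
The lower bound holds because $Y$ is a barrier in the box, with end values above $r-d-L^3$. The upper bound is Lemma~\ref{nopass}. Indeed, the upper box barrier lies above $U(r+d)\ge1$, and its end values exceed $H(s)$ for all $s\le t$.

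With $x_0=0$, it follows for $|x-o|\le R/2$ that $|F_x[H]-F_x[U^+(r+d)]|\le C_j\mathcal G_x(r)$, where
\[
\mathcal G_x(r)=\sum_{i=0}^j\min\Big\{1,\frac{U^+_{x+x_i}(r+d)-U^-_{x+x_i}(r-d)+1}{S}\Big\}.
\]
For deterministic $r$, Lemma~\ref{loc} gives $\langle\mathcal G_x(r)\rangle\le C_jd/S$. It also shows that $\langle F_x[U^+(r+d)]\rangle$ is within $C_j/S$ of $\langle F_0[u]\rangle$.

Our $r$ depends on the disorder, so we need these estimates for all $r$ at once. Both $\mathcal G_x(r)$ and $F_x[U^+(r+d)]$ are bounded and depend only on columns within $2\rho$ of $x$. Split the sites $|x-o|\le R/2$ into $4\rho+1$ residue classes and apply Hoeffding's inequality to each. The window average of either quantity is then within $1/\ln L$ of its mean, except with probability
\[
C\rho\exp[-c_jR/(\rho\ln^2L)]\le C\rho\,e^{-c_j'\ln^2L}.
\]
This remains negligible after a union bound over the $CL^3$ pairs $(o,r)$.

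Finally, average over $o$ and over the disorder, and use translation invariance in $x$. The exceptional sites contribute at most $1/\ln L$.
\end{proof}

Take $S=\xi^\zeta$ with $\zeta>1$, and $\ln^8L\ll\xi^{\zeta-1}$. Equation~\eqref{law} then says that every scaling limit of the height differences of the line is also the scaling limit for the front. The amplitudes agree as well as the exponents, and there is no adjustable parameter.

\subsection{Temporal roughness}

To obtain exponents we use one property of the QEW line, namely that it is superrough with a single exponent:
\begin{equation}\tag{D}
\langle|u_x|^n\rangle^{1/n}=\xi^{\zeta+o(1)}\quad\text{for every }n\ge1,\text{ with }\zeta>1 .
\end{equation}
This is the accepted scaling for short-range disorder. Simulations give $\zeta=1.250\pm0.005$ \cite{ferrero}, and Ref.~\cite{shapira} argues that $\zeta=5/4$ exactly. We assume (D) and do not prove it. Let $w^2(t)=\langle\overline{h^2}\rangle$.

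\begin{theorem}\label{t3}
Assume {\rm(D)}. Let $L=\xi^\gamma$ with $1<\gamma<\zeta$, let $t=\xi^\tau$, and let $v\to0$.
\begin{enumerate}
\item[(a)] If $\tau>2+\zeta$, there is $c_0>0$ such that, in the same realization of the disorder,
\[
\langle|h_x(t)-u_x(vt)|^n\rangle^{1/n}\le\xi^{\zeta-c_0/n+o(1)}\qquad(n\ge1).
\]
In particular, $w^2(t)/\langle u_x^2\rangle\to1$.
\item[(b)] If $\tau<2+\zeta$, then $w^2(t)\le(1+vt)\,\xi^{\zeta+o(1)}$, so that $w^2(t)/\langle u_x^2\rangle\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $|u|\le C/v$, we have $\zeta\le2$. So Theorem~\ref{t1} applies with $R=L$ and $A=1$. Write $\lambda=vr_*+f$ and $d=\delta/v=C_1L\ln L$. Together with Lemma~\ref{nopass}, it gives
\begin{equation}\label{glob}
U(r_*-d)-1\le H(t)\le U(r)
\end{equation}
for every $r>r_*$ such that $U(r)\ge1$. The lower bound holds without this condition.

Choose $0<c_0<\min\{\zeta-\gamma,(\gamma-1)/2\}$ and put $\Delta=\xi^{\zeta-c_0}$, so that $d\ll\Delta$. Fix a small $\varepsilon>0$. For each deterministic $r$,
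\begin{equation}\label{conc}
\max_x|u_x(r)|\le\xi^{\zeta+\varepsilon},\qquad|\overline u(r)|\le\Delta/2,
\end{equation}
except with a probability smaller than any power of $1/\xi$. The first bound follows from (D) and Markov's inequality. For the second, Lemma~\ref{loc} lets us replace $U$ by $U^+$. Split the ring into $C\rho$ families of independent variables. The Marcinkiewicz--Zygmund inequality then gives $\langle|\overline u|^n\rangle^{1/n}\le\xi^{\zeta+o(1)}(\rho/L)^{1/2}$ for every $n\ge2$, which is smaller than $\Delta$ by a power of $\xi$. The exceptional events do not affect moments, because $|h|\le CL^2$.

Volume conservation now fixes $r_*$. If $r_*-d\ge vt+\Delta$, then \eqref{glob} and \eqref{conc} give $\overline H\ge vt+\Delta/2-1$, contrary to \eqref{basic}. Hence $r_*<vt+2\Delta$.

In case (a), take $\varepsilon<\tau-2-\zeta$, so that $U(vt-\Delta)\ge1$. If $r_*<vt-\Delta$, then $\overline H\le vt-\Delta/2$, which is also impossible. Therefore
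\[
U(vt-2\Delta)-1\le H(t)\le U(vt+2\Delta).
\]
The line $U(vt)$ lies between the same bounds. Their gap has mean $4\Delta+1$ and is at most $C\xi^{\zeta+\varepsilon}$. Its $n$th moment is thus at most $C_n\Delta\,\xi^{(n-1)(\zeta+\varepsilon)}$. Since $\varepsilon$ is arbitrary, (a) follows.

In case (b), use \eqref{glob} with $r=2\xi^{\zeta+\varepsilon}$ to get $|h_x|\le C\xi^{\zeta+\varepsilon}$. From \eqref{basic},
\begin{equation}\label{early}
\overline{|h(t)|}\le2\,\overline{(H+1)}\le2vt+4 .
\end{equation}
Multiplying the two bounds proves (b).
\end{proof}

The saturated width and the saturation time are therefore
\begin{equation}\label{main}
w_{\rm sat}=\xi_\times^{\zeta+o(1)},\qquad t_\times=\xi_\times^{2+\zeta+o(1)} .
\end{equation}
Saturation takes longer than the linear relaxation time $\xi_\times^3$, because the front must first advance by its own width. Since (a) compares the two models in the same sample, it also transfers correlations between different times to leading order.

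\subsection{Comparison with numerical results}

Ref.~\cite{laurila} collapses the width onto $\xi_\times^\chi g(t^\beta/\xi_\times^\chi)$, which amounts to $t_\times\sim\xi_\times^{\chi/\beta}$. With $\beta$ defined in this way, Eq.~\eqref{main} gives
\begin{equation}
\chi=\zeta\simeq\frac54,\qquad\frac\chi\beta=2+\zeta\simeq\frac{13}4,\qquad\beta=\frac{\zeta}{2+\zeta}\simeq\frac5{13}\approx0.385 .
\end{equation}
Both exponents lie within the error bars of the values $1.27\pm0.05$ and $0.37\pm0.04$ measured there for the interface equation. Those simulations used Gaussian noise, which is outside the class \eqref{dis}, so the agreement is evidence that the result holds more widely.

The relation $\beta=\chi/3$ fails in our class, because $2+\zeta>3$. Moreover, $\beta$ does not describe a velocity-independent growth law. By \eqref{early}, the mean absolute width is still at most $6$ at time $1/v$, for every $L$.

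\section{Summary and Conclusions}\label{concl}

For the disorder \eqref{dis}, we have proved that the flux-driven front follows the metastable states of the QEW line, with the viscous pressure gradient acting as a parabolic well. Height differences agree in law up to errors of order $\xi_\times\ln^8L$. Given the superroughness of the line, the front is in the depinning class, with $\chi=\zeta$ and $t_\times\sim\xi_\times^{2+\zeta}$.

The results have three limits. First, they concern the interface equation. They do not cover the phase field model, where the slopes of a superrough front eventually bring in geometric nonlinearities and the measured $\beta$ is larger. Second, the proof needs steep pores and throats that cannot be recrossed, so smooth or weak disorder remains open. Third, the width is determined only for $\xi_\times\ll L\ll\xi_\times^\zeta$. In larger systems we control the law of height differences up to distances $\xi_\times\ln^2L$, but not modes of much longer wavelength.

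\appendix
\section{Maximum Principle for the Pressure}

\paragraph{The kernel.}
On the infinite lattice, $(\Lambda X)_x=\sum_{y\ne x}J_{xy}(X_x-X_y)$ with $J_{xy}=4/[\pi(4j^2-1)]$ and $j=|x-y|$. Taking a second difference shows that the off-diagonal elements of $\Lambda^3=-\nabla^2\Lambda$ are $24J_{xy}/(4j^2-9)$, which is at most $24J_{xy}/7$. On the ring one sums over periodic images. This preserves the inequality and gives $J_{xy}\ge c/|x-y|^2$.

For a diagonal matrix $\kappa$ with $\kappa_x\ge4\sigma$, put $B_\kappa=\kappa+v-\sigma\nabla^2$. Its inverse has nonnegative entries. By the above,
\begin{equation}\label{gen}
(B_\kappa\Lambda X)_x=\sum_{y\ne x}\omega_{xy}(X_x-X_y),\qquad\omega_{xy}\ge\tfrac17(\kappa_x+v)J_{xy}.
\end{equation}
Thus $-B_\kappa\Lambda$ generates a Markov jump process. Its transpose $-\Lambda B_\kappa$ generates the master equation, which preserves positivity and contracts the $\ell^1$ norm.

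\paragraph{Fixed cells.}
Let $b_x$ be the bottom of the current cell of column $x$. Let $G_x$ equal $-\eta_x$ in this cell, and continue it linearly above the top with a fixed slope $K\ge4\sigma$. Since $\psi(0^+)=-\infty$, we can choose $K$ so that $\psi(1/2)-2M+K\ell-\psi(\ell)\ge1$ on $(0,1]$. Then at a crossing, $G_x^{\rm old}-G_x^{\rm new}\ge1$ everywhere above the new bottom.

For $X>b$, call $(v-\sigma\nabla^2)X+G(X)$ the extended pressure. The extended pressures of $X$ and $X'$ differ by $B_\kappa(X-X')$, where $\kappa_x\ge4\sigma$ is a difference quotient of $G_x$. For any field $\Phi$ there is a unique $E[\Phi]>b$ with extended pressure $\Phi$, because it minimizes a strictly convex energy. It increases with $\Phi$.

The initial state is $E[P_0]$ with $P_0=\psi(1/2)-M-2\sigma-1$. It lies inside its cells, since the configuration of cell tops has pressure above $P_0$.

\paragraph{Existence.}
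With the cells fixed and the extended pressure in \eqref{eom}, the difference $D$ of two solutions obeys $\partial_tD=-\Lambda B_\kappa D$. This flow therefore preserves order and contracts in $\ell^1$.

For constant $\lambda$, $E[\lambda]$ decreases to $b$ as $\lambda\to-\infty$. Define $\lambda(t)$ by $\sum_x(E_x[\lambda(t)]-b_x)=vt$. Each component of $E[\lambda(t)]$ grows at a rate at most $v$, so it is a subsolution. Every solution hence stays above $E[\lambda(t)]>b$.

This bound is uniform in the initial point. By contraction, the flow extends uniquely to initial points with some $H_x=b_x$, and we use this to restart it after each crossing. Simultaneous crossings are taken one at a time. Volume conservation allows only finitely many crossings in a finite time.

At a crossing we assign to $p$ its limit from earlier times. The pressure of the crossing column then jumps to $-\infty$, so the maximum defining $P_x$ is attained. Between crossings,
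\begin{equation}\label{pdot}
\partial_tp=B_\kappa(v-\Lambda p),\qquad\kappa_x=G_x'(H_x).
\end{equation}

\begin{lemma}\label{run}
At every time $t$:
\begin{enumerate}
\item[(i)] $\Lambda P\le v$.
\item[(ii)] If $X>b$ and $X_x$ lies in its cell, then $(v-\sigma\nabla^2)X_x\le P_x+C$. Consequently, any $X>b$ with extended pressure at least $P_x-1$ at $x$ has $X_x\ge b_x+c$.
\item[(iii)] $|H_x-vt|\le CL^2$ and $|P_x-v^2t|\le CvL^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At the time $s_x$ when $p_x$ attains $P_x$, its left derivative is nonnegative. By \eqref{gen} and \eqref{pdot},
\begin{equation}\label{rec}
\sum_y\omega_{xy}\,[P_x-p_y(s_x)]\le(\kappa_x+v)v .
\end{equation}
This is trivially true if $s_x=0$. Replace $p_y(s_x)$ by the larger value $P_y$. Row $x$ of $B_\kappa\Lambda$ involves only $\kappa_x$, so we may collect the values $\kappa_x(s_x)$ into one matrix. This gives $B_\kappa(v-\Lambda P)\ge0$, and hence (i).

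(ii) Let $s$ be the time at which $x$ entered its cell, or $s=0$ if it has not crossed. Then $(v-\sigma\nabla^2)H_x(s)\le P_x+C$, because $\eta$ is bounded at cell tops and $|H(0)|<1$. Also $X_x\le H_x(s)+1$ and $X_{x\pm1}\ge H_{x\pm1}(s)-1$. This proves the first claim. In the second claim, either $X_x$ is above its cell or $G_x(X_x)\ge-C$.

(iii) Let $P^*=\max_xP_x$ be attained at time $s$. By \eqref{rec} and \eqref{gen}, $p_y(s)\ge P^*-CvL^2$ for all $y$. Since $\eta\ge-C$ and $vL^2\ge\sigma$, inverting $v-\sigma\nabla^2$ gives $vH(s)\ge P^*-CvL^2$. By \eqref{basic}, the same bound holds for $H(t)$. Part (ii) gives $vH(t)\le P^*+C$. Averaging over $x$ identifies $P^*=v^2t+O(vL^2)$.
\end{proof}

\section{Construction of the Lower Barrier}

We prove Theorem~\ref{t1}. Shortly before column $o$ reaches its highest pressure, the mean pressure deficit around it is small. This limits the number of crossings. A region of persistently low pressure would absorb more liquid than those crossings can account for. The arguments adapt the weak Harnack estimate for nonlocal operators \cite{silvestre} and the level-set method of De Giorgi.

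\paragraph{Weight and envelope.}
Define
\[
\theta_y=\Big[1+\frac{\sin^2(\pi(y-o)/L)}{\sinh^2(\pi R/L)}\Big]^{-1},\qquad I=\{y:\theta_y\ge1/2\}.
\]
The arc $I$ contains all sites within distance $R$ of $o$, and $|I|\le CR$. The weight $\theta$ is the periodized Lorentzian of width $R$, normalized by $\theta_o=1$. It satisfies
\begin{equation}\label{wt}
\sum\theta\le CR,\qquad|\nabla^2\theta|\le\theta,\qquad|\Lambda\theta|\le C\theta/R .
\end{equation}
For the last bound, consider one Lorentzian at distance $j$ from its center, and put $N=R+|j|$. Jumps shorter than $N/2$ contribute $CR^2/N^3$ by Taylor's formula. Longer jumps contribute $CR/N^2$.

Fix $t$, write $P=P(t)$, and put
\[
\mu=v-\Lambda P,\qquad\Phi=e^{-R\Lambda}P+vR,\qquad m=v-\Lambda\Phi=e^{-R\Lambda}\mu .
\]
By Lemma~\ref{run}(i), $\mu$ and $m$ are nonnegative with spatial mean $v$. Also $\Phi-P=\int_0^Re^{-r\Lambda}\mu\,dr\ge0$ has mean $vR$. The kernel of $\nabla\Lambda^{-1}$ is $-L^{-1}\cot[\pi(j+1/2)/L]$, so $\overline{|\nabla\Phi|}\le Cv\ln L$.

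Take $\epsilon=CAvR$. By Markov's inequality, all sites $o$ outside a set of density $1/(2A)$ satisfy
\begin{equation}\label{good}
\Phi_o-P_o\le\epsilon,\qquad\sum\theta\mu\le\epsilon,\qquad\osc_I\Phi\le\epsilon\ln L,
\end{equation}
where $\osc$ is the maximum minus the minimum. Fix such a site and put $\lambda=\max_I\Phi$. Then $P\le\lambda$ on $I$, and $|\lambda-v^2t|\le CvL^2$ by Lemma~\ref{run}(iii).

On the infinite lattice, the kernel of $e^{-R\Lambda}$ is at most $C\min(1/R,R/j^2)$. This follows from its Fourier integral, estimated directly and after two integrations by parts. Also $e^{-R\Lambda}\theta\le C\theta$ by \eqref{wt}. Hence
\begin{equation}\label{mb}
m\le C\epsilon/R\ \text{ on }I,\qquad\sum\theta m\le C\epsilon .
\end{equation}

For $s\le t$, define the deficit $q(s)=\Phi-p(s)\ge0$ and $Q(s)=\sum\theta q$. Then $\partial_sH=m+\Lambda q$. Let $t_*\le t$ be a time at which $p_o=P_o$.

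\paragraph{Step 1: the deficit is small on average.}
Let $\tilde q=q+4\epsilon(1-\theta)$ and $a(s)=\min_y\tilde q_y$. Then $a\ge0$ and $a(t_*)\le\epsilon$. At crossings, $a$ can only jump upwards.

When $a\le2\epsilon$, a minimizing site $y$ lies in $I$ and has $q_y\le1$. Lemma~\ref{run}(ii) then gives $\kappa_y\le C$. For $y\in I$ we also have $J_{yz}\ge c\theta_z/R^2$. Using \eqref{gen}, \eqref{pdot}, \eqref{wt} and \eqref{mb}, at almost every such time,
\begin{equation}\label{adot}
\partial_sa=\sum_z\omega_{yz}(\tilde q_z-a)-4\epsilon(B_\kappa\Lambda\theta)_y-(B_\kappa m)_y\ge\frac{cQ}{R^2}-\frac{C\epsilon}R .
\end{equation}
So $a$ needs a time at least $R/C$ to fall from $2\epsilon$ to $\epsilon$. With $T=cR$, it follows that $a\le2\epsilon$ at all nonnegative times in $[t_*-T,t_*]$.

If $t_*<T$, then $a(0)\le2\epsilon$. This gives $P_0\ge\lambda-2\epsilon-\epsilon\ln L$, and we take $Y=H(0)$. Otherwise, integrating \eqref{adot} yields
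\begin{equation}\label{Qint}
\int_{t_*-T}^{t_*}Q\,ds\le C\epsilon R^2 .
\end{equation}
Call a time \emph{quiet} if $Q\le C\epsilon R$, with $C$ large. By \eqref{Qint}, we can choose quiet times $s_1<s_2$ in this interval that enclose a quiet set of measure at least $T/4$.

\paragraph{Step 2: there are few crossings.}
For $0\le\nu\le1$, use the cells occupied at time $s$ to define
\[
D^\nu=E[\Phi-\nu]-H,\qquad Z_\nu=\sum\theta\,(D^\nu)_+ .
\]
By Lemma~\ref{run}(ii), $E[\Phi-\nu]\ge b+c$. Difference quotients of $G$ between these equilibria are therefore bounded. In particular, $D_x^\nu$ decreases with $\nu$ at a rate at least $c$.

For any $X\ge0$, Eq.~\eqref{wt} shows that $\sum\theta B_\kappa X$ lies between two constant multiples of $\sum\theta\kappa X$. We use this twice.

First, a crossing in column $x$ raises $E[\Phi-\nu]$ by $\Gamma B_\kappa^{-1}\mathbf 1_x$. Here $\kappa\le C$, and $\Gamma=(G_x^{\rm old}-G_x^{\rm new})(E_x^{\rm new})$ lies in $[1,C]$. Thus $Z_\nu$ rises by at most $C\theta_x$. Since $D^0\ge0$, $Z_0$ rises by at least $c\theta_x$.

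Second, $B_\kappa D^\nu=q-\nu$, where $\kappa$ is now the difference quotient between $H$ and $E[\Phi-\nu]$. This implies $B_\kappa(D^\nu)_+\le q$, and so
\begin{equation}\label{ZQ}
cZ_\nu\le\sum\theta\kappa(D^\nu)_+\le CQ .
\end{equation}

Between crossings, $\partial_sZ_0=-\sum\theta m-\sum q\Lambda\theta\ge-C\epsilon-CQ/R$. Integrate from $s_1$ to $s_2$ and use \eqref{Qint} and \eqref{ZQ}. The crossings in this interval then satisfy
\begin{equation}\label{cross}
\sum_{\rm crossings}\theta_x\le C\epsilon R .
\end{equation}

\paragraph{Step 3: the flux into low-pressure regions.}
Between crossings, $D=D^\nu$ obeys the master equation $\partial_sD=-m-\Lambda B_\kappa D$. Let $\mathcal S=\{x:D_x>0\}$. Dropping the nonpositive contributions of $m$ and of $D$ outside $\mathcal S$, we find
\[
\partial_sZ_\nu\le-\sum_{x\in\mathcal S}D_x(B_\kappa\Lambda\theta)_x-\mathcal F_\nu,\qquad
\mathcal F_\nu=\sum_{x\in\mathcal S,\;y\notin\mathcal S}\omega_{xy}\theta_yD_x .
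\]
Since $|B_\kappa\Lambda\theta|\le C\kappa\theta/R$, the first term is at most $CQ/R$ by \eqref{ZQ}. With \eqref{Qint} and \eqref{cross}, this gives
\begin{equation}\label{flux}
\int_{s_1}^{s_2}\mathcal F_\nu\,ds\le C\epsilon R .
\end{equation}

Put $\delta'=C_2\epsilon\ln L$, with $C_2$ to be chosen. Let $\varphi_x$ be the length of the set of $\nu\in[0,\delta']$ for which $D^\nu_x>0$. For $\varphi_y<\nu<\varphi_x$, we have $y\notin\mathcal S$ and $D_x^\nu\ge c(\varphi_x-\nu)$. Hence
\begin{equation}\label{sob}
\int_0^{\delta'}\mathcal F_\nu\,d\nu\ge c\sum_{x,y\in I}J_{xy}(\varphi_x-\varphi_y)^2\ge\frac{c\,(\osc_I\varphi)^2}{\ln L}.
\end{equation}
To check the last inequality, halve $I$ repeatedly to get arcs $I_0\supset I_1\supset\cdots$ ending at a given site. The squared difference between the means of $\varphi$ over $I_i$ and $I_{i+1}$ is at most $C|I_i|^{-2}\sum_{x,y\in I_i}(\varphi_x-\varphi_y)^2$. On summing over $i$, each pair receives a weight at most $C|x-y|^{-2}$. The Cauchy--Schwarz inequality over the $O(\ln L)$ steps gives the claim.

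\paragraph{Conclusion.}
At a quiet time, $c\sum_I\varphi\le Z_0\le C\epsilon R$, so $\min_I\varphi\le C\epsilon\le\delta'/2$. Suppose that $\max_I\varphi=\delta'$ at almost every quiet time in $[s_1,s_2]$. Then \eqref{flux} and \eqref{sob} give
\[
\frac{cR\,\delta'^2}{\ln L}\le C\epsilon R\,\delta',
\]
which is false once $C_2$ is large. We fix such a $C_2$, and then $C_1$ so that $\delta\ge\delta'+\epsilon\ln L$. This also ensures $\delta'\le1$, as used above.

There is therefore a time $s\in[s_1,s_2]$ at which $Y=E[\Phi-\delta']$ satisfies $b_x<Y_x\le H_x(s)$ on $I$. These heights lie inside the actual cells. Thus $p[Y]=\Phi-\delta'\ge\lambda-\delta$ on $I$, and $Y\le H(t)+1$ there by \eqref{basic}.

Finally, $P_o(t_*)=P_o(t)$, so Lemma~\ref{run}(iii) gives $v(t-t_*)\le CL^2$. Since $s\ge t_*-T$, the same lemma yields $Y\ge H(s)-1\ge vt-CL^2$ on $I$. This also covers the case $Y=H(0)$ of Step 1, and Theorem~\ref{t1} is proved. \qed

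\end{document}
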